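\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[parfill]{parskip}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\g}{\mathfrak g}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}
\title[Theta Lifts of Tempered Representations]
{Theta Lifts of Tempered Representations\\ of Real Symplectic and Metaplectic Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when an irreducible tempered representation of $Sp(2n,\R)$, or of its metaplectic cover, has a nonzero theta lift to $O(r,s)$. The answer is a closed formula for the first occurrence in every Witt tower.

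For $r+s>2n$ we also identify the lift. For a discrete series representation or a limit of discrete series, the full lift is a derived functor module, and it is irreducible or zero. No regularity or stable range assumption is made.

The proof carries Kobayashi's method of fences from branching laws to dual pairs. We show that the full theta lift commutes with translation by the standard representation, except at one eigenvalue of the Casimir operator.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The theta correspondence attaches to an irreducible representation $\pi$ of $Mp(2n,\R)$ a representation $\Theta_{r,s}(\pi)$ of $O(r,s)$. This \emph{full lift} is zero or has a unique irreducible quotient $\theta_{r,s}(\pi)$ \cite{Ho89}. The basic problems are to decide when the lift is nonzero, to identify it, and to decide whether the full lift is irreducible.

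Four groups of known results set the scene. Put $h=\frac{r+s}{2}-n$.

\begin{enumerate}
\item \textbf{(Compact orthogonal groups \cite{KV78})}
For $s=0$ the correspondence is explicit. When $n=1$, the holomorphic discrete series with Harish-Chandra parameter $\lambda\in h+\Z$ occurs exactly when $\lambda\ge h$.

\item \textbf{(Very regular discrete series \cite{Li90})}
After work of Adams \cite{A83} on the discrete spectrum, J.-S.~Li showed that sufficiently regular discrete series lift to derived functor modules, under a condition on the signature.

\item \textbf{(Groups of almost equal size \cite{Mo89,AB98,Pa05})}
For $r+s\in\{2n,2n+1,2n+2\}$ the whole correspondence is known. The conservation relations of Sun and Zhu \cite{SZ15} link the earliest first occurrences, but for the remaining Witt towers they give only inequalities.

\item \textbf{(Tempered representations of other groups)}
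Nonvanishing and the lift itself were determined by Atobe and Gan \cite{AG17} over $p$-adic fields. For real unitary groups this was done by Atobe \cite{At20} and Ichino \cite{I22}, using the Gan--Gross--Prasad conjecture and global methods.
\end{enumerate}

To our knowledge, the tempered case has remained open for real symplectic and metaplectic groups, even for the discrete series. The difficulty lies in parameters that are small compared with $h$. For these the infinitesimal character of the lift is singular, and the lowest $K$-type of $\pi$ need not occur in the joint harmonics.

\medskip
\textbf{Fences for dual pairs.}
Kobayashi \cite{K26} studies the restriction from $O(N+1)$ to $O(N)$ by tensoring with the standard representation $F$; see \cite{HKS} for unitary groups. He cuts out translation functors by polynomials in the Casimir element, and composes them with the inclusion of, and the projection onto, the fixed line in $F$. The result acts on symmetry breaking operators by an explicit scalar. Multiplicities can change only at its zeros, which he calls \emph{fences}, and so they may be computed at one convenient base point.

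We use the same strategy. In place of the inclusion and the projection we take two operators from the Weyl algebra, which exchange the standard representations of the two members of the dual pair. Their composite has degree one in the Casimir element. Hence there is a single fence, between the values $h-1$ and $h$ of a coordinate of the infinitesimal character.

\medskip
\textbf{Crossing the fence.}
This fence obstructs only the translation from $h-1$ to $h$. The translation from $h$ to $h-1$ still commutes with the full lift. One base point far from the walls therefore controls all parameters, on both sides of the fence.

\begin{theorem}[Informal version; see Theorems~\ref{thm:lds} and~\ref{thm:temp}]
Let $h>0$. Let $\pi$ be an irreducible tempered representation of $Mp(2n,\R)$, genuine if and only if $r+s$ is odd. Write $\pi$ as induced from a tempered representation of $GL(n-l,\R)$ and a limit of discrete series with parameter $(\ep_1\lambda_1,\dots,\ep_l\lambda_l)$, where $0\le\lambda_1\le\dots\le\lambda_l$ and $\ep_j=\pm1$. Then $\theta_{r,s}(\pi)\neq0$ if and only if
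\[
\Bigl|\frac{r-s}{2}-\sum_{i>j}\ep_i\Bigr|\le h
\qquad\text{for $j=0$ and for every $j$ with $\lambda_j<h$.}
\]
In that case $\theta_{r,s}(\pi)$ is irreducibly and unitarily induced from an explicit derived functor module. If $l=n$, then $\Theta_{r,s}(\pi)=\theta_{r,s}(\pi)$.
\end{theorem}

With the conservation relations, this gives the first occurrence in every tower (Corollary~\ref{cor:first}). For $r+s\le2n$ we decide nonvanishing but do not describe the lift.

In the stable range, irreducibility of the full lift of a unitary representation was proved by Loke and Ma \cite{LM15}. When all signs $\ep_j$ are equal, our derived functor modules are those studied by Kobayashi \cite{K92} for indefinite Stiefel manifolds, and he determined when they vanish. Matrix identities like Lemma~\ref{lem:composite} were used by Protsak \cite{Pro08} to transfer ideals. The passage from limits of discrete series to tempered representations follows Kudla's method \cite{Ku86}; compare \cite{GI16,I22}.

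\medskip
\noindent\textbf{Convention.}
We write $\mathbb N=\{0,1,2,\dots\}$. Discrete series are counted among the limits of discrete series.

\section{Preliminaries}

This section fixes notation and states the known results on which we rely.

\subsection{General Background}
Let $G=Mp(2n,\R)$ and $G'=O(r,s)$, with maximal compact subgroups $K=\widetilde U(n)$ and $K'=O(r)\times O(s)$. Let $\g,\g'$ be the complexified Lie algebras, and let $W,V$ be their standard representations. Put
\[
m=r+s,\qquad h=\tfrac m2-n,\qquad \delta=\tfrac{r-s}2 .
\]
The kernel of $G\to Sp(2n,\R)$ is always assumed to act by $(-1)^m$.

Let $\omega$ be the Fock model of the oscillator representation, normalized so that
\[
\omega|_{K\times K'}=\operatorname{Sym}\bigl(\C^n\otimes\C^r\oplus(\C^n)^*\otimes\C^s\bigr)\otimes{\det}^{\delta}.
\]
For a $(\g,K)$-module $X$ of finite length, define the $(\g',K')$-module of coinvariants
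\[
\Theta(X)=\Theta_{r,s}(X):=(\omega\otimes X^\vee)_{\g,K}.
\]
This contravariant functor turns injections into surjections. For irreducible $\pi$, the maximal $\pi$-isotypic quotient of $\omega$ is $\pi\otimes\Theta(\pi)$.

Let $F_\nu$ be the irreducible $U(n)$-module with extremal weight $\nu$. The $K'$-types are labelled $[\alpha;\beta]$, by Young diagrams whose first two columns have total length at most $r$ and $s$, respectively. A highest weight of $[\alpha;\beta]$ is obtained from $(\alpha,\beta)$ by deleting some rows of length one, possibly none.

\begin{fact}[\cite{Ho89,KV78,Pr96}]\label{fact:howe}
Let $\pi$ be irreducible.
\begin{enumerate}
\item $\Theta(\pi)$ has finite length. If nonzero, it has a unique maximal submodule.
\item If $h>0$ and $\pi$ has infinitesimal character $\lambda$, then the constituents of $\Theta(\pi)$ have infinitesimal character $\Lambda=(\lambda,h-1,h-2,\dots,h-\lfloor h\rfloor)$.
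\item One has $\omega=U(\g)\mathcal H'$, where $\mathcal H'$ is a $K\times K'$-submodule isomorphic to
\[
\bigoplus(F_\alpha\otimes F_\beta^*\otimes{\det}^\delta)\boxtimes[\alpha;\beta].
\]
The sum is over the $K'$-types whose two diagrams have at most $n$ rows.
\item One has $\omega=U(\g')\mathcal H$, where $\mathcal H$ is a $K\times K'$-submodule isomorphic to
\[
\bigoplus_{\nu_1\ge\dots\ge\nu_n}(F_\nu\otimes{\det}^\delta)\boxtimes(S_{\nu_+}\C^r\otimes S_{\nu_-}\C^s).
\]
Here $S_{\nu_\pm}$ is the Schur functor of the partition formed by the positive entries of $\pm\nu$.
\end{enumerate}
\end{fact}

\subsection{Some Conventions for Tempered Representations}

\begin{definition}
A \emph{parameter of rank $l$} is a pair $(\lambda,\ep)$ with $\lambda\in(\Z+\frac m2)^l$ and $\ep\in\{\pm1\}^l$ such that
\[
0\le\lambda_1\le\dots\le\lambda_l,\qquad
\lambda_j=\lambda_{j+1}\ \Longrightarrow\ \ep_j\ne\ep_{j+1}.
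\]
For $0\le j\le l$ we set
\[
\delta_j=\delta-\sum_{i>j}\ep_i,\qquad r_j=h+j+\delta_j,\qquad s_j=h+j-\delta_j,
\]
and for $j\ge1$ we set
\begin{equation}\label{eq:mu}
\mu_j=\lambda_j-\ep_j\delta_{j-1}=\lambda_j+1-\ep_j\delta_j\in\Z .
\end{equation}
\end{definition}

The parameters of rank $l$ label the limits of discrete series $\pi(\lambda,\ep)$ of $Mp(2l,\R)$ \cite[Chap.~XI]{KnV95}. The Harish-Chandra parameter is $\sum\ep_j\lambda_je_j$, and the positive system is the one for which $\sum\ep_j\,j\,e_j$ is dominant. The module $\pi(\lambda,\ep)$ is cohomologically induced from the corresponding Borel subalgebra.

The lowest $K$-type of $\pi(\lambda,\ep)$ has multiplicity one. Its highest weight is
\begin{equation}\label{eq:lkt}
\sum_j\Bigl(\ep_j\lambda_j+\sum_{i\ge j}\ep_i\Bigr)e_j=\sum_j(\ep_j\mu_j+\delta)e_j .
\end{equation}
The other highest weights are obtained from it by adding positive roots. Since \eqref{eq:lkt} is dominant for $K$,
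\begin{equation}\label{eq:dom}
\ep_j=+1,\quad i<j\quad\Longrightarrow\quad\ep_i\mu_i\le\mu_j .
\end{equation}

We write $\rtimes$ for normalized parabolic induction. On $G$, the representation of $GL(k,\R)$ is first twisted by the unitary character $\chi$ of its double cover that appears in the mixed model (Section~\ref{sec:temp}).

\begin{fact}[{\cite[\S2]{V84}; see also \cite{AB98,Pa05}}]\label{fact:class}
Every irreducible tempered representation of $G$ is a full induced representation
\begin{equation}\label{eq:temp}
\pi=\tau\rtimes\pi(\lambda,\ep).
\end{equation}
Here $(\lambda,\ep)$ has rank $l=n-k$, and $\tau$ is an irreducible tempered representation of $GL(k,\R)$ whose infinitesimal character has no positive entry in $\Z+\frac m2$.
\end{fact}

The condition on $\tau$ is part of the parity condition on final limit characters. The excluded $GL(2,\R)$-factors are absorbed into $\pi(\lambda,\ep)$ by the Hecht--Schmid identities.

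\subsection{Derived Functor Modules for $O(r,s)$}
Let $h>0$, and let $(\lambda,\ep)$ have rank $n$. Let $n_\pm$ be the number of $j$ with $\ep_j=\pm1$, so that $r_0=r-2n_+$ and $s_0=s-2n_-$. If $r_0<0$ or $s_0<0$, we put $A(\lambda,\ep)=0$.

Otherwise, write $\R^{r,s}=\R^{r_0,s_0}\oplus E_1\oplus\dots\oplus E_n$, where $E_j$ is a definite coordinate plane of sign $\ep_j$. Let $\pm f_j$ be the weights of $SO(E_j)$ on $E_j\otimes\C$. The element $\sum jf_j$ defines a $\theta$-stable parabolic subalgebra $\mathfrak q=\mathfrak l+\mathfrak u$ of $\g'=\mathfrak k'+\mathfrak p'$, with Levi subgroup
\[
L=SO(2)^n\times O(r_0,s_0).
\]
Counting roots gives
\begin{equation}\label{eq:rho}
\rho(\mathfrak u)=\sum(h+j-1)f_j,\qquad
\rho(\mathfrak u\cap\mathfrak p')-\rho(\mathfrak u\cap\mathfrak k')=\sum(\mu_j-\lambda_j)f_j .
\end{equation}
Let $Z_\lambda$ be the character of $L$ with differential $\sum\lambda_jf_j-\rho(\mathfrak u)$ whose restriction to $O(r_0)\times O(s_0)$ is $\det^{n_-}\boxtimes\det^{n_+}$. In the notation of \cite{KnV95}, we define
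\[
A(\lambda,\ep):=\mathcal L_S(Z_\lambda),\qquad S=\dim(\mathfrak u\cap\mathfrak k').
\]
The signs are chosen so that $O(r_0)\times O(s_0)$ acts trivially on $Z_\lambda\otimes\bigwedge^{\rm top}(\mathfrak u\cap\mathfrak p')$.

Let $A^0(\lambda,\ep)$ be the analogous module for the identity component $K'_0$. It extends to $K'_1=K'_0(L\cap K')$, and $A(\lambda,\ep)$ is induced from this extension. We write $A_j^0$ for the module of $SO_0(r_j,s_j)$ attached to the first $j$ entries of $(\lambda,\ep)$.

\begin{fact}\label{fact:coh}
Assume $r_0,s_0\ge0$.
\begin{enumerate}
\item (\cite{V84}, \cite[Chap.~IX]{KnV95}) The character $Z_\lambda$ is in the weakly fair range, so $A(\lambda,\ep)$ is unitarizable or zero.
\item (\cite[Cor.~11.86, Thm.~5.80]{KnV95}) The module $A^0_j$ is cohomologically induced from $A^0_{j-1}$ and a character of $SO(2)$. Suppose that $\ep_j=+1$, that $A^0_{j-1}$ contains the $SO(r_{j-1})\times SO(s_{j-1})$-type $\gamma_1\boxtimes\gamma_2$, and that $(\mu_j,\gamma_1)$ is dominant for $SO(r_j)$. Then $A_j^0$ contains $(\mu_j,\gamma_1)\boxtimes\gamma_2$.
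\item (\cite[Thm.~5.3, Prop.~6.1]{VZ84}) Let $h\le\lambda_1<\dots<\lambda_n$. Then $A^0(\lambda,\ep)$ is irreducible, with lowest $K'_0$-type $\sum\mu_jf_j$. It is the only irreducible unitarizable module with infinitesimal character $\Lambda$ that contains this type.
\item (\cite{Li90}) If $\lambda_1$ and all $\lambda_{j+1}-\lambda_j$ are sufficiently large, then $\theta_{r,s}(\pi(\lambda,\ep))$ is nonzero and unitarizable.
\end{enumerate}
\end{fact}

We also need the following consequence of Vogan's classification.

\begin{fact}[{\cite[\S\S5.3--5.4]{V81}}]\label{fact:vogan}
Let $\sigma$ be an irreducible $(\g',K'_0)$-module with real infinitesimal character $\Lambda$, and let $\gamma$ be the highest weight of a lowest $K'_0$-type. Choose positive roots of $\g'$, relative to a maximal torus of $K'_0$, for which $\gamma+2\rho_c$ is dominant. Then
\[
\|\gamma+2\rho_c-\rho+\eta\|\le\|\Lambda\|
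\]
for some combination $\eta$ of positive roots with coefficients in $[0,1]$.
\end{fact}

\subsection{Translation by the Standard Representation}
Let $F$ be $W$ or $V$. Let $\{Y_i\}$ and $\{Y^i\}$ be dual bases of the corresponding Lie algebra for the form $\frac12\operatorname{tr}_F$. The Casimir element $c=\sum Y_iY^i$ acts by $\|\lambda\|^2-\|\rho\|^2$ at a real infinitesimal character $\lambda$. On $F$ it acts by $c_W=2n+1$ or $c_V=m-1$. On $X\otimes F$ define
\begin{equation}\label{eq:x}
\Omega=\sum Y_i\otimes Y^i,\qquad
x=\Omega+\tfrac12(c_F-1)=\tfrac12(c_{X\otimes F}-c_X-1).
\end{equation}
Let $\psi_b(X)$ be the generalized $b$-eigenspace of $x$. If $X$ has infinitesimal character $\lambda$, then $x$ has eigenvalue $\pm\lambda_j$ on a subquotient with infinitesimal character $\lambda\pm e_j$.

\begin{lemma}\label{lem:lower}
Let $h>0$. Let $(\lambda,\ep)$ and $(\lambda-e_j,\ep)$ be parameters of rank $n$, and suppose that $a=\lambda_j$ occurs only once in $\lambda$. Then
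\[
\psi_{-a}\,\pi(\lambda,\ep)\simeq\pi(\lambda-e_j,\ep),\qquad
\psi_{-a}\,A(\lambda,\ep)\simeq A(\lambda-e_j,\ep).
\]
\end{lemma}

\begin{proof}
For the second isomorphism we may assume $r_0,s_0\ge0$. The module $\mathcal L_S(Z)$ is obtained from a generalized Verma module $M(Z)$ by a derived Bernstein functor. That functor commutes with tensoring by $V$ and with the action of $c$, so it suffices to compute $\psi_{-a}M(Z_\lambda)$.

The module $M(Z_\lambda)\otimes V$ has a filtration with quotients $M(Z_{\lambda\pm e_i})$ and $M(Z_\lambda\otimes\C^{2h})$. By \eqref{eq:x}, the eigenvalues of $x$ on them are $\pm\lambda_i$ and $h-1$. Since $-a\le-1<h-1$, only $M(Z_{\lambda-e_j})$ has eigenvalue $-a$. The first isomorphism is proved in the same way, with a Borel subalgebra.
\end{proof}

\section{Main Results: $Mp(2n,\R)\to O(r,s)$}

We first state the results on theta lifts, and then the two technical results from which they follow.

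\subsection{Lifts of Tempered Representations}
For a parameter $(\lambda,\ep)$, consider the condition
\begin{equation}\label{eq:crit}
|\delta_j|\le h\qquad\text{for $j=0$ and for every $j$ with $\lambda_j<h$.}
\end{equation}
The inequality for $j=0$ says that $r_0,s_0\ge0$.

\begin{theorem}[Limits of discrete series]\label{thm:lds}
Let $r+s>2n$, and let $(\lambda,\ep)$ be a parameter of rank $n$.
\begin{enumerate}
\item $\Theta_{r,s}(\pi(\lambda,\ep))\simeq A(\lambda,\ep)$. This module is zero, or irreducible and unitarizable.
\item It is nonzero if and only if \eqref{eq:crit} holds.
\end{enumerate}
\end{theorem}

\begin{theorem}[Tempered representations]\label{thm:temp}
Let $r+s>2n$, and let $\pi=\tau\rtimes\pi(\lambda,\ep)$ be as in \eqref{eq:temp}. Then $\theta_{r,s}(\pi)\ne0$ if and only if \eqref{eq:crit} holds. In that case
\[
\theta_{r,s}(\pi)\simeq\tau^\vee\rtimes A(\lambda,\ep),
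\]
where $A(\lambda,\ep)$ is formed for $O(r-k,s-k)$.
\end{theorem}

A Witt tower consists of the signatures with a fixed value of $\delta$. Let $m_\delta(\pi)$ be the least $r+s$ in this tower with $\theta_{r,s}(\pi)\ne0$. Put
\[
H(\delta):=\max\bigl\{\,|\delta_j| : j=0\ \text{ or }\ |\delta_j|\ge\lambda_j+2\,\bigr\}.
\]

\begin{corollary}[First occurrence]\label{cor:first}
For every irreducible tempered $\pi$ and every tower of the matching parity,
\[
m_\delta(\pi)=
\begin{cases}
2n+2H(\delta)&\text{if }H(\delta)>1,\\
2n+4-2\min\{H(\delta-2),H(\delta+2)\}&\text{if }H(\delta)\le1.
\end{cases}
\]
\end{corollary}

\begin{example}
Let $n=1$, $\lambda=\frac12$ and $\ep=+1$. Then $H(\frac12)=\frac12$ and $H(-\frac32)=H(\frac52)=\frac52$. Hence $m_{1/2}(\pi)=1$. Indeed, $\pi$ is the odd part of the oscillator representation attached to $O(1,0)$.
\end{example}

\subsection{The Translation Identity and the Base Point}

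\begin{theorem}[Translation identity]\label{thm:fence}
Let $X$ be a $(\g,K)$-module of finite length. There are natural $(\g',K')$-homomorphisms
\[
\Phi\colon\Theta(X\otimes W)\to\Theta(X)\otimes V,\qquad
\Psi\colon\Theta(X)\otimes V\to\Theta(X\otimes W)
\]
with $\Psi\Phi=h-1-\Theta(x)$ and $\Phi\Psi=h-1-x$. Consequently,
\[
\Theta(\psi_bX)\simeq\psi_b\,\Theta(X)\qquad\text{for every }b\ne h-1 .
\]
\end{theorem}

\begin{proposition}[Base point]\label{prop:base}
Let $h>0$ and $\xi=(1,3,\dots,2n-1)$. For every $\ep$ and every sufficiently large $N\in\Z+\frac m2$, one has $\Theta(\pi(N\xi,\ep))\simeq A(N\xi,\ep)$.
\end{proposition}

\subsection{Identification of the Full Lift}
The proofs are arranged as follows:
\begin{gather*}
\text{Theorem~\ref{thm:fence} and Proposition~\ref{prop:base}}
\Longrightarrow\text{Theorem~\ref{thm:lds}}\\
\Longrightarrow\text{Theorem~\ref{thm:temp}}
\Longrightarrow\text{Corollary~\ref{cor:first}}.
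\end{gather*}

\begin{proof}[Proof of Theorem~\ref{thm:lds}(1), assuming Theorem~\ref{thm:fence} and Proposition~\ref{prop:base}]
Take $N\ge\lambda_n$ large. Starting from $N\xi$, lower the first entry in unit steps until it equals $\lambda_1$, then lower the second until it equals $\lambda_2$, and so on. At each step the entry $a$ being lowered occurs only once, and $-a\le-1<h-1$. By Lemma~\ref{lem:lower} and Theorem~\ref{thm:fence}, the isomorphism of Proposition~\ref{prop:base} persists at each step. Hence $\Theta(\pi(\lambda,\ep))\simeq A(\lambda,\ep)$.

This module is semisimple by Fact~\ref{fact:coh}(1). By Fact~\ref{fact:howe}(1) it is therefore irreducible or zero.
\end{proof}

\section{Intertwining Operators and the Casimir Element}

This section proves Theorem~\ref{thm:fence} by a computation in the Weyl algebra.

\subsection{Two Operators on the Fock Space}
Let $\langle\,,\rangle$ and $(\,,)$ be the forms on $W$ and $V$. The Weyl algebra acts on $\omega$ through operators $z(w,v)$, bilinear in $w\in W$ and $v\in V$, with
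\[
[z(w,v),z(w',v')]=\langle w,w'\rangle(v,v').
\]
The algebras $\g$ and $\g'$ act by symmetrized quadratic expressions in these operators, and $z\colon W\otimes V\to\operatorname{End}(\omega)$ is equivariant.

Choose an orthonormal basis $\{v_i\}$ of $V$, and bases $\{w_a\}$, $\{w^a\}$ of $W$ such that $w=\sum_a\langle w_a,w\rangle w^a$ for all $w$. Define
\begin{align*}
\Phi&\colon\omega\otimes W\to\omega\otimes V,& f\otimes w&\mapsto\sum_i z(w,v_i)f\otimes v_i,\\
\Psi&\colon\omega\otimes V\to\omega\otimes W,& f\otimes v&\mapsto\sum_a z(w_a,v)f\otimes w^a.
\end{align*}
Both maps commute with $(\g,K)$ and $(\g',K')$.

\begin{lemma}\label{lem:composite}
One has $\Psi\Phi=\Omega+\frac m2$ on $\omega\otimes W$, and $\Phi\Psi=-\Omega-n$ on $\omega\otimes V$.
\end{lemma}

\begin{proof}
Define $S_{w,w'}\in\g$ and $R_{v,v'}\in\g'$ by
\[
S_{w,w'}u=\langle w,u\rangle w'+\langle w',u\rangle w,\qquad
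R_{v,v'}u=(v',u)v-(v,u)v'.
\]
We split each product into its symmetrization and half a commutator. The symmetrized part is identified by its commutators with $z$, and we obtain
\begin{align*}
\sum_i z(w,v_i)z(w',v_i)&=\omega(S_{w,w'})+\tfrac m2\langle w,w'\rangle,\\
\sum_a z(w^a,v)z(w_a,v')&=\omega(R_{v,v'})-n\,(v,v').
\end{align*}
For $Y\in\g$ we have $\frac12\operatorname{tr}(YS_{w,w'})=\langle w,Yw'\rangle$, and for $Y\in\g'$ we have $\frac12\operatorname{tr}(YR_{v,v'})=-(v,Yv')$. Therefore
\[
\sum_aS_{w_a,w}f\otimes w^a=\Omega(f\otimes w),\qquad
\sum_iR_{v_i,v}f\otimes v_i=-\Omega(f\otimes v).
\]
The two formulas follow.
\end{proof}

\subsection{Passage to Coinvariants}

\begin{proof}[Proof of Theorem~\ref{thm:fence}]
Tensor $\Phi$ and $\Psi$ with $X^\vee$ and take $(\g,K)$-coinvariants. Since $W$ is self-dual and $\g$ acts trivially on $V$, we obtain maps between $\Theta(X\otimes W)$ and $\Theta(X)\otimes V$.

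On $\Theta(X)\otimes V$ we have $x=\Omega+\frac m2-1$. Hence $\Phi\Psi=h-1-x$.

On $\omega\otimes W\otimes X^\vee$, let subscripts and superscripts indicate tensor factors. The operator
\[
\sum_i\bigl(Y_i^{(1)}+Y_i^{(2)}+Y_i^{(3)}\bigr)(Y^i)^{(2)}=\Omega_{12}+(2n+1)+\Omega_{23}
\]
induces zero on the coinvariants. Moreover, $\Omega_{23}+n$ induces $\Theta(x)$. Thus
\[
\Psi\Phi=\Omega_{12}+\tfrac m2=h-1-\Theta(x).
\]
It follows that $\Phi$ and $\Psi$ intertwine $\Theta(x)$ and $x$. Both composites are invertible on the generalized $b$-eigenspaces when $b\ne h-1$.
\end{proof}

\begin{corollary}\label{cor:stable}
Let $\pi$ and $\pi'$ be irreducible, with $\pi\simeq\psi_{-a}\pi'$ and $a\ne h$. If $\Theta(\pi')\ne0$, then $\Theta(\pi)\ne0$.
\end{corollary}

\begin{proof}
By adjunction, $\pi'$ embeds in $\pi\otimes W$. By \eqref{eq:x}, its image lies in $\psi_{a-1}\pi$. Hence $\Theta(\pi')$ is a quotient of $\Theta(\psi_{a-1}\pi)\simeq\psi_{a-1}\Theta(\pi)$.
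\end{proof}

\section{The Full Lift at the Base Point}

We now prove Proposition~\ref{prop:base}. Li's theorem supplies the irreducible quotient. The point is to exclude all other constituents, since one of them might survive a translation that kills this quotient.

Put $\lambda=N\xi$ and $\pi=\pi(\lambda,\ep)$. Implied constants depend only on $n,r,s$; thus $\mu=N\xi+O(1)$. Let $\xi^\pm$ and $\mu^\pm$ list the entries $\xi_j$ and $\mu_j$ with $\ep_j=\pm1$, in decreasing order and padded with zeros. Set
\[
P(\alpha,\beta)=\langle\alpha,\xi^+\rangle+\langle\beta,\xi^-\rangle\in\Z .
\]

\subsection{Two Estimates on $K'$-Types}

\begin{lemma}\label{lem:lowerbound}
If $[\alpha;\beta]$ occurs in $\Theta(\pi)$, then $P(\alpha,\beta)\ge\langle\mu,\xi\rangle$. If equality holds, then $(\alpha,\beta)=(\mu^+,\mu^-)$, and the multiplicity is one.
\end{lemma}

\begin{proof}
By Fact~\ref{fact:howe}(3), the multiplicity is at most
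\[
\dim\Hom_K(F_\alpha\otimes F_\beta^*,\ \pi\otimes{\det}^{-\delta}).
\]
Put $\zeta=(\ep_j\xi_j)_j$ and $\nu_0=(\ep_j\mu_j)_j$. By the description following \eqref{eq:lkt}, each highest weight $\nu$ in $\pi\otimes\det^{-\delta}$ satisfies $\langle\nu,\zeta\rangle\ge\langle\mu,\xi\rangle$, with equality only for $\nu=\nu_0$.

On the weights of $F_\alpha\otimes F_\beta^*$, the function $\langle\,\cdot\,,\zeta\rangle$ attains its maximum at a single weight, of multiplicity one. The maximum is at most $P(\alpha,\beta)-e$, where $e$ counts the boxes of $\alpha$ below row $n_+$ and of $\beta$ below row $n_-$. This proves the inequality.

In case of equality, $e=0$ and the maximizing weight is $\nu_0$. This determines $\alpha$ and $\beta$, and the space of homomorphisms has dimension at most one.
\end{proof}

\begin{lemma}\label{lem:upperbound}
Let $N$ be large and $\Theta(\pi)\ne0$. Then $r_0,s_0\ge0$, and every irreducible subquotient $\sigma$ of $\Theta(\pi)$ contains a $K'$-type with $P(\alpha,\beta)\le\langle\mu,\xi\rangle$.
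\end{lemma}

\begin{proof}
The infinitesimal character $\Lambda$ of $\sigma$ is real, and $\|\Lambda\|=N\|\xi\|+O(1/N)$. Apply Fact~\ref{fact:vogan} to an irreducible $(\g',K'_0)$-summand of $\sigma$. After conjugating by $K'$, we may assume that $\gamma$ has nonnegative entries. It is then the highest weight of a type $[\alpha;\beta]$ of $\sigma$, and
\[
\|(\alpha,\beta)\|\le N\|\xi\|+O(1).
\]
Lemma~\ref{lem:lowerbound} gives $P(\alpha,\beta)\ge N\|\xi\|^2-O(1)$. Together these yield
\[
\|(\alpha,\beta)-N(\xi^+,\xi^-)\|^2=O(N).
\]
For large $N$, the first $n_+$ rows of $\alpha$ and the first $n_-$ rows of $\beta$ therefore have length at least two. Hence $r\ge2n_+$ and $s\ge2n_-$.

We may now regard $\xi'=(\xi^+,\xi^-)=\sum\xi_jf_j$ as a dominant weight of $K'_0$. Then $\langle\gamma,\xi'\rangle=P(\alpha,\beta)$ and $\gamma=N\xi'+O(\sqrt N)$. So the positive system in Fact~\ref{fact:vogan} contains the roots of $\mathfrak u$. It follows that $\langle\eta,\xi'\rangle\ge0$, and \eqref{eq:rho} gives $\langle2\rho_c-\rho,\xi'\rangle=\langle\lambda-\mu,\xi\rangle$. By the Cauchy--Schwarz inequality,
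\[
P(\alpha,\beta)+\langle\lambda-\mu,\xi\rangle\le\|\Lambda\|\,\|\xi\|=\langle\lambda,\xi\rangle+O(1/N).
\]
Since $P(\alpha,\beta)$ and $\langle\mu,\xi\rangle$ are integers, the lemma follows.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:base}}
If $r_0<0$ or $s_0<0$, both sides vanish by Lemma~\ref{lem:upperbound}. Assume $r_0,s_0\ge0$.

By the two lemmas, every constituent of $\Theta(\pi)$ contains $[\mu^+;\mu^-]$, and this type occurs at most once. By Fact~\ref{fact:coh}(4), $\Theta(\pi)$ is thus irreducible and unitarizable.

Let $v\in[\mu^+;\mu^-]$ be a highest weight vector of weight $\sum\mu_jf_j$. It is fixed by $O(r_0)\times O(s_0)$. By Lemma~\ref{lem:lowerbound}, its $K'_0$-type has multiplicity one in $\Theta(\pi)$. Hence $U(\g')v$ is irreducible, and it is isomorphic to $A^0(\lambda,\ep)$ by Fact~\ref{fact:coh}(3).

An extension of this module to $K_1'$ is determined by the action of $O(r_0)\times O(s_0)$ on $v$. So $U(\g')v$ is the extension from which $A(\lambda,\ep)$ is induced, and we obtain a nonzero map $A(\lambda,\ep)\to\Theta(\pi)$.

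Finally, each nontrivial coset in $K'/K'_1$ changes the sign of a nonzero entry of the lowest $K'_0$-type. The conjugates of $A^0(\lambda,\ep)$ are therefore distinct, and $A(\lambda,\ep)$ is irreducible. The map is an isomorphism. \qed

\section{The Nonvanishing Criterion}

This section proves Theorem~\ref{thm:lds}(2). We add one entry of the parameter at a time, using both descriptions of the lift.

\begin{lemma}\label{lem:comb}
Let $h>0$. If \eqref{eq:crit} holds, then $|\delta_j|\le\lambda_j+1$, and hence $\mu_j\ge0$, whenever $\lambda_j\ge h-1$. Moreover, \eqref{eq:crit} is equivalent to $h\ge H(\delta)$.
\end{lemma}

\begin{proof}
The numbers $h,\lambda_j,\delta_j$ are all congruent modulo $\Z$. Assume \eqref{eq:crit}. The first assertion is clear if $\lambda_j=h-1$. Let $i$ be the number of entries smaller than $h$, and let $j>i$. Signs alternate along equal entries, so $|\delta_j-\delta_i|$ is at most the number of distinct values among $\lambda_{i+1},\dots,\lambda_j$. This number is at most $\lambda_j-h+1$. Hence $|\delta_j|\le\lambda_j+1$.

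In particular, only indices $j\le i$ contribute to $H(\delta)$, and so $H(\delta)\le h$. Conversely, if \eqref{eq:crit} fails, then $|\delta_0|>h$ or $\lambda_j<h<|\delta_j|$ for some $j$. In both cases $H(\delta)>h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lds}(2)]
By part (1), we may assume $|\delta_0|\le h$. Let $\pi_j$ be the limit of discrete series given by the first $j$ entries, and put $X_j=\Theta_{r_j,s_j}(\pi_j)$. Truncation does not change $h$, $\delta_i$ or $\mu_i$. By part (1), $X_j$ restricts to a sum of conjugates of $A_j^0$.

The situation is symmetric under exchanging $r$ and $s$ and reversing all signs. We use this symmetry in both steps.

\medskip\noindent\textbf{Step 1. Necessity.}
Suppose that \eqref{eq:crit} fails, and let $j$ be the first index at which it does. We may assume $\delta_j=h+1$ and $\ep_j=+1$. Then $s_j=j-1$ and $\mu_j=\lambda_j-h<0$.

By \eqref{eq:dom}, all $j$ entries of $(\ep_i\mu_i)_{i\le j}$ are negative. Since $j>s_j$, Fact~\ref{fact:howe}(4) shows that the lowest $K$-type of $\pi_j$ does not occur in the oscillator representation. Thus $X_j=0$. By Fact~\ref{fact:coh}(2), $X_n=0$.

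\medskip\noindent\textbf{Step 2. Sufficiency.}
Assume \eqref{eq:crit}. The module $X_0$ is the trivial representation. Suppose that $X_{j-1}\ne0$ and $\ep_j=+1$. We show that $X_j\ne0$.

If $\lambda_j<h-1$, raise the last entry of the parameter of $\pi_j$ to $h-1$. This preserves \eqref{eq:crit} for $\pi_j$. By Lemma~\ref{lem:lower} and Corollary~\ref{cor:stable}, it suffices to prove nonvanishing for the raised parameter. So we may assume $\lambda_j\ge h-1$, and then $\mu_j\ge0$ by Lemma~\ref{lem:comb}.

Let $\nu$ be the decreasing rearrangement of $(\ep_i\mu_i)_{i<j}$. It labels the lowest $K$-type of $\pi_{j-1}$. By Fact~\ref{fact:howe}(4), the $\nu$-summand of $\mathcal H$ has nonzero image in $\pi_{j-1}\otimes X_{j-1}$. Hence $X_{j-1}$ shares a type with
\[
S_{\nu_+}\C^{r_{j-1}}\otimes S_{\nu_-}\C^{s_{j-1}}.
\]
By \eqref{eq:dom}, the parts of $\nu_+$ are at most $\mu_j$. So every $SO(r_{j-1})$-weight of the first factor has entries of absolute value at most $\mu_j$. This property is invariant under conjugation by $O(r_{j-1})\times O(s_{j-1})$.

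Therefore $A_{j-1}^0$ contains a type $\gamma_1\boxtimes\gamma_2$ with $(\mu_j,\gamma_1)$ dominant. By Fact~\ref{fact:coh}(2), $A_j^0\ne0$, and so $X_j\ne0$.
\end{proof}

\section{Parabolic Induction and First Occurrence}\label{sec:temp}

It remains to prove Theorem~\ref{thm:temp} and Corollary~\ref{cor:first}. In this section representations are replaced by their smooth globalizations. This is permitted by the theorem of Bao and Sun \cite{BS17}: for our dual pairs, the algebraic and the smooth oscillator representations have the same irreducible quotients. The spaces $V$ and $W$ are now real.

\subsection{The Mixed Model}
We recall the standard formulas; see \cite{Ku86,Pa05}. Let $P\subset G$ be the parabolic subgroup whose Levi factor covers $GL(k,\R)\times Sp(W_1)$, where $\dim W_1=2l=2n-2k$. Let $\omega_1$ be the oscillator representation for $(Mp(W_1),G')$, with Heisenberg operators $\varrho$. Then $\omega=\mathcal S(V^k,\omega_1)$, with the following actions on $\phi(y)$.
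\begin{itemize}
\item An element $a$ of the cover of $GL(k,\R)$ gives $\chi(a)|\det a|^{m/2}\phi(ya)$.
\item An element $(g_1,g')\in Mp(W_1)\times G'$ gives $\omega_1(g_1,g')\phi(g'^{-1}y)$.
\item The center of the unipotent radical of $P$ acts by the additive characters of the Gram matrix of $y$.
\item An element $(w_i)\in W_1^k$ of the unipotent radical gives $\varrho(\sum w_i\otimes y_i)\phi(y)$.
\end{itemize}
Let $y_0$ be a basis of a $k$-dimensional isotropic subspace $U\subset V$, and let $P'$ be the stabilizer of $U$. Let $\omega_0$ be the oscillator representation for $(Mp(W_1),O(r-k,s-k))$. Then $\omega_1=\mathcal S(W_1\otimes U^*,\omega_0)$.

Evaluation at the origin, $\operatorname{ev}\colon\omega_1\to\omega_0$, is the universal continuous map invariant under $\varrho(W_1\otimes U)$. It is equivariant for $Mp(W_1)\times P'$, where $b\in GL(U)$ acts on $\omega_0$ by $|\det b|^l$ and the unipotent radical acts trivially.

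\begin{lemma}\label{lem:down}
Let $Y$ be a representation of $Mp(2n-2,\R)$ of finite length, and let $\kappa$ be a character of $\R^\times$ whose exponent is not in $h+\mathbb N$. If $\Hom_G(\omega,\kappa\rtimes Y)\ne0$, then $r,s\ge1$ and $\Hom_{Mp(2n-2,\R)}(\omega_0,Y)\ne0$.
\end{lemma}

\begin{proof}
Take $k=1$. Frobenius reciprocity gives a nonzero $P$-map $\ell\colon\mathcal S(V,\omega_1)\to Y$, where $a$ acts on $Y$ by $\chi(a)\kappa(a)|a|^n$. A homogeneous distribution supported at the origin would force $\kappa(a)=|a|^ha^j$ with $j\in\mathbb N$. So $\ell$ is nonzero on $C_c^\infty(V\setminus\{0\},\omega_1)$.

The map $\ell$ kills multiples of $(y,y)$. On the above subspace it therefore factors through restriction to the smooth hypersurface $C$ of nonzero isotropic vectors. In particular, $r,s\ge1$.

Write $C=G'y_0=G'/Q$. For $f\in C_c^\infty(G')$ and $u\in\omega_1$, the functions
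\[
\phi_{f,u}(gy_0)=\int_Qf(gq)\,\omega_1(gq)u\,dq
\]
span a dense subspace of $C_c^\infty(C,\omega_1)$. Choose $f$ so that $u\mapsto\ell(\phi_{f,u})$ is nonzero. This map commutes with $Mp(W_1)$ and is invariant under $\varrho(W_1\otimes y_0)$. Hence it factors through $\omega_0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:temp}}
Put $\pi_0=\pi(\lambda,\ep)$. Passing from $(n,r,s)$ to $(n-1,r-1,s-1)$ changes neither $h$ nor $\delta$.

Suppose that $\theta_{r,s}(\pi)\ne0$. By Casselman's subrepresentation theorem, $\pi$ embeds in $\kappa_1\rtimes(\cdots\rtimes(\kappa_k\rtimes\pi_0))$, where the exponents of the $\kappa_i$ form the infinitesimal character of $\tau$. By Fact~\ref{fact:class}, none of them lies in $h+\mathbb N$. Applying Lemma~\ref{lem:down} $k$ times gives $\theta_{r-k,s-k}(\pi_0)\ne0$. Hence \eqref{eq:crit} holds by Theorem~\ref{thm:lds}.

Conversely, assume \eqref{eq:crit}. Then $r-k=r_l\ge0$ and $s-k=s_l\ge0$. Theorem~\ref{thm:lds} provides a surjection $T_0\colon\omega_0\to\pi_0\widehat\otimes A$, where $A=A(\lambda,\ep)$. Put
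\[
\ell(\phi)=\int_{GL(k,\R)}\tau(a)^{-1}\otimes T_0\bigl(\operatorname{ev}\phi(y_0a)\bigr)\,|\det a|^{h+\frac{k-1}2}\,d^\times a .
\]
This is a Godement--Jacquet integral at the point $h>0$. Since $\tau$ is tempered, it converges \cite{GJ72} and defines a continuous map
\[
\ell\colon\omega\to(\tau\widehat\otimes\pi_0)\widehat\otimes(\tau^\vee\widehat\otimes A).
\]
A change of variables shows that $\ell$ is $P\times P'$-equivariant. Apart from $\chi$, the two copies of $GL(k,\R)$ acquire powers of $|\det|$ with exponents
\[
\tfrac m2-h-\tfrac{k-1}2=n-\tfrac{k-1}2,\qquad
l+h+\tfrac{k-1}2=\tfrac{m-k-1}2 .
\]
These powers are the square roots of the modular characters of $P$ and $P'$. Frobenius reciprocity thus gives
\[
T\colon\omega\to\pi\widehat\otimes I,\qquad I=\tau^\vee\rtimes A .
\]

The orbit $G'y_0$ is closed in the open set of linearly independent $k$-tuples. So every compactly supported smooth $\omega_1$-valued function on this orbit extends to an element of $\omega$. Applying $T_0\circ\operatorname{ev}$ and integrating over $GL(U)$, we see that the sections $g'\mapsto\ell(\omega(g')\phi)$ are dense in $(\tau\widehat\otimes\pi_0)\widehat\otimes I$.

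Since $\pi$ is irreducible, the closure of the image of $T$ is $\pi\widehat\otimes I'$ for a subrepresentation $I'\subset I$. The density just noted forces $I'=I$. Thus the Harish-Chandra module of $I$ is a nonzero quotient of $\Theta(\pi)$. It is unitarizable, so it is irreducible by Fact~\ref{fact:howe}(1). Hence $I\simeq\theta_{r,s}(\pi)$. \qed

\subsection{Proof of Corollary~\ref{cor:first}}
Put $h_\delta=\frac12m_\delta(\pi)-n$. Occurrence persists up each tower \cite{Ku86}. The conservation relations \cite[\S7]{SZ15} state that
\[
h_\delta+h_{\delta'}\ge|\delta-\delta'|\qquad(\delta\ne\delta',\ \delta-\delta'\in2\Z),
\]
and that each class modulo $2\Z$ contains two distinct towers with $h_\delta+h_{\delta'}=2$.

By Theorem~\ref{thm:temp} and Lemma~\ref{lem:comb}, $\pi$ occurs at a level $h>0$ if and only if $h\ge H(\delta)$. If $H(\delta)>1$, this gives $h_\delta=H(\delta)$.

If $H(\delta)\le1$, then $h_\delta\le1$. Hence $h_{\delta\pm2}\ge1$, and $h_{\delta'}\ge3$ for all other towers in the class. The pair with sum $2$ must therefore consist of $\delta$ and one of $\delta\pm2$, so
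\[
h_\delta=2-\min\{h_{\delta-2},h_{\delta+2}\}.
\]
Finally, $H(\delta\pm2)\ge|\delta_0\pm2|\ge1$. Since $h_{\delta\pm2}$ is also positive, $h_{\delta\pm2}=H(\delta\pm2)$. \qed

\end{document}
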